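\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Cascade equation in arbitrary dimension]{Minimal solutions to the cascade equation in arbitrary dimension}
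\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cascade equation of Guo, Nadtochiy and Shkolnikov describes the jumps in the Stefan problem with surface tension. In dimension two, they constructed minimal solutions, bounded the perimeter of the resulting aggregate, and conjectured that minimal solutions cannot jump to infinity. We prove existence in every dimension $d\ge2$ for Lipschitz initial domains and locally bounded temperatures. Under the original hypotheses, we prove an energy inequality in every dimension, which gives the perimeter bound for solutions that do not jump to infinity. Conversely, every smooth connected front obeying this inequality is a minimal solution. Hence the conjecture and uniqueness fail for all $d\ge2$. Finally, the unconditional perimeter bound is false for all $d\ge3$: the aggregate can be any measurable set between two concentric balls.
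\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

In the Stefan problem with surface tension, a solid $\Gamma_s\subset\RR^d$ and a temperature $u(s,\cdot)$ evolve together. The temperature solves the heat equation off $\partial\Gamma_s$ and equals $-\gamma$ times the mean curvature on $\partial\Gamma_s$, where $\gamma>0$. The jump of its normal derivative moves the interface. The solid may gain a positive volume in an instant, and the size of such a jump is known under translational or radial symmetry (see \cite{DIRT}, \cite{DNS}, \cite{NS}). For general shapes, Guo, Nadtochiy and Shkolnikov \cite{GNS} proposed to resolve a jump at time $s$ on a fast time scale. With $\Gamma:=\Gamma_{s-}$, $\Omega:=\RR^d\setminus\overline\Gamma$ and $f:=1+u(s-,\cdot)$, the arrival time $w$ of the solid on that scale should solve the \textit{cascade equation}
\begin{equation}\label{PDE}
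\dv F(\nabla w)=-f\quad\text{in }\Omega,\qquad F(p):=\Big(\gamma+\frac1{|p|}\Big)\frac p{|p|},
\end{equation}
with $w=0$ and a given speed $1/|\nabla w|=V_0\ge0$ on $\partial\Gamma$. The aggregate produced by the cascade is $\{w<\infty\}$.

\medskip

Equation \eqref{PDE} is hyperbolic, and its global solutions are defined in \cite{GNS} through mean-field games. We recall the definitions. We write $|E|$ for the volume of a set, $P(E)$ for its perimeter, $P(E;G)$ for its perimeter in an open set $G$, and $\partial_*E$ for its measure theoretic boundary (see \cite{EG}). The initial energy of the interface and its total mass are
\[
\pi(\dd x):=(\gamma+V_0(x))\,\bone_{\partial_*\Gamma}(x)\,\cH^{d-1}(\dd x),\qquad \Pi:=\pi(\RR^d).
\]
Let $\mathcal Y$ consist of the $1$-Lipschitz paths $y:[0,\infty)\to\RR^d$ that first meet $\overline\Gamma$ at a finite time $\theta$ and are constant afterwards, with the metric $\|y-\hat y\|_\infty+|\theta-\hat\theta|$.

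\begin{definition}[{\cite[Definition 1.1]{GNS}}]\label{def:equi}
An \textit{equilibrium} consists of a number $\kappa>0$, a Borel probability law $\QQ$ of a pair $(y,\beta)\in\mathcal Y\times\RR_+$, and an upper semicontinuous $L:\RR^d\to\RR\setminus\{0\}$, such that:
\begin{enumerate}[(a)]
\item $\QQ$ minimizes the expectation of the cost $\int_0^\theta L^+(y_r)\,\dd r$ among laws with the same $y_0$-marginal;
\item $\QQ$-a.s., the cost is bounded by a constant, $\beta\le\theta$, and $y_\theta\in\partial_*\Gamma$ if $\beta=\theta$;
\item for all $\phi\in C_c^\infty(\RR^d)$,
\[
\kappa\,\EE^\QQ\int_0^\beta(\phi L^+)(y_r)\,\dd r=\int_{\RR^d}\phi\,(1+\gamma L)\,\dd x,\qquad \EE^\QQ\int_0^\beta(\phi L^-)(y_r)\,\dd r=0.
\]
\end{enumerate}
\end{definition}

The value function $w^L(x)$ is the infimum of the cost over paths with $y_0=x$. The \textit{arrival time function} is $w^{\QQ,L}(x):=\inf\{t\ge0:x\in\Gamma\cup\operatorname{supp}\overline\QQ_t\}$, where
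\[
\overline\QQ_t(\dd x):=\EE^\QQ\int_0^\beta\bone\Big\{y_r\in\dd x,\ \int_r^\theta L^+(y_z)\,\dd z<t\Big\}\,\dd r.
\]
We call $\mu:=\kappa\,\QQ(y_\theta\in\cdot\,,\beta=\theta)$ the \textit{inflow} of the equilibrium. Its \textit{loss} of energy is
\begin{equation}\label{eq:loss}
\be(\dd x):=\kappa\,\QQ(y_0\in\dd x,\theta=0)+\bone_{\Omega\cap\{w^{\QQ,L}<\infty\}}\big(\kappa\,\QQ(y_0\in\dd x)-\kappa\,\QQ(y_\beta\in\dd x)-f\,\dd x\big),
\end{equation}
and $\mathbf E_t:=\be(\{w^{\QQ,L}\le t\})$. The equilibrium is \textit{admissible} if $\be\ge0$. The notation $\mu>\pi$ means that $\mu\ge\pi$, with $\mu(E)>\pi(E)$ whenever $\mu(E)>0$.

\begin{definition}[{\cite[Definition 1.3]{GNS}}]\label{def:min}
A function $w:\RR^d\to[0,\infty]$ is a \textit{minimal solution} to \eqref{PDE} if there are admissible equilibria $(\kappa^n,\QQ^n,L^n)$ such that, for every $T>0$:
\begin{enumerate}[(i)]
\item $\mu^n>\pi$, $\mu^n(\RR^d)\to\Pi$, and $w^{\QQ^n,L^n}\wedge T\to w\wedge T$ in $L^1_{\mathrm{loc}}$;
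\item every sequence of admissible equilibria with $\hat\mu^n=\mu^n$ and $\hat{\mathbf E}^n\le\mathbf E^n$ on $[0,T]$ satisfies $\liminf_n(\hat{\mathbf E}^n_t-\mathbf E^n_r)\ge0$ for $0\le r<t<T$.
\end{enumerate}
\end{definition}

The two main results of \cite{GNS}, Theorems 1.4 and 1.6 there, assume that $d=2$ and
\begin{equation}\tag{H}\label{H}
0<P(\Gamma)<\infty,\qquad\Pi<\infty,\qquad\int_\Omega f^-\,\dd x<\infty.
\end{equation}
They state that a minimal solution exists and that every minimal solution obeys
\begin{equation}\label{eq:peri}
\gamma\,P(\{w<\infty\})\le\Pi-\int_{\Omega\cap\{w<\infty\}}f\,\dd x.
\end{equation}
Both proofs use Jordan curves, so the dimensions $d\ge3$ are left open. It is conjectured in \cite[Remark 1.7]{GNS} that minimal solutions do not jump to infinity and are continuous. Uniqueness is proved in two one-dimensional geometries and is left open for a ball in \cite[Remark 5.12]{GNS}. We know of no later work on these questions, and we address all of them. Our constructions use the assumption
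\begin{equation}\tag{R}\label{R}
\begin{gathered}
d\ge2,\quad\Pi<\infty,\quad f\text{ is locally bounded, and}\\
\Gamma\text{ is the closure of an open set with non-empty compact Lipschitz boundary.}
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:exist}
Under \eqref{R}, a minimal solution exists. In fact, the function equal to $0$ on $\Gamma$ and to $\infty$ on $\Omega$ is a minimal solution.
\end{theorem}

The second result holds in every dimension under the hypotheses of \cite{GNS}. It accounts for the kinetic energy of the front as well as its surface energy. We say that $w$ \textit{does not jump to infinity} if, for all $t<\infty$, the closure of $\{w\le t\}$ lies in the interior of $\{w<\infty\}$. Any continuous $w:\RR^d\to[0,\infty]$ has this property.

\begin{theorem}\label{thm:energy}
Let $d\ge1$, assume \eqref{H}, and let $w$ be a minimal solution. Then $t\mapsto|\Omega\cap\{w\le t\}|$ is Lipschitz, and there is a measurable $\bar w:\RR^d\to[0,\infty]$, equal to $w$ a.e.\ on $\{w<\infty\}$, such that
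\begin{equation}\label{eq:energy}
\gamma\,P(\{\bar w\le t\})+\frac{\dd}{\dd t}\big|\Omega\cap\{w\le t\}\big|\le\Pi-\int_{\Omega\cap\{w\le t\}}f\,\dd x\quad\text{for a.e. }t>0.
\end{equation}
If $w$ does not jump to infinity, then \eqref{eq:energy} holds with $w$ in place of $\bar w$, and \eqref{eq:peri} holds.
\end{theorem}

For smooth fronts, \eqref{eq:energy} is the only constraint. Suppose that $\partial\Gamma$ is smooth, compact and connected, and let $\tau\in(0,\infty]$. Let $X:\partial\Gamma\times[0,\tau)\to\RR^d$ be a smooth embedding with $X(m,0)=m$ and $X(m,t)\in\Omega$ for $t>0$. Set $w(X(m,t)):=t$, $w:=0$ on $\Gamma$, and $w:=\infty$ elsewhere. We call such a $w$ a \textit{smooth front}.

\begin{theorem}\label{thm:smooth}
Assume \eqref{H} and \eqref{R}. A smooth front $w$ is a minimal solution if and only if
\begin{equation}\label{eq:smooth}
\int_{\{w=t\}}\Big(\gamma+\frac1{|\nabla w|}\Big)\,\dd\cH^{d-1}\le\Pi-\int_{\{0<w<t\}}f\,\dd x,\qquad 0<t<\tau.
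\end{equation}
In that case, $\phi\circ w$ is also a minimal solution for every $\phi:[0,\tau)\to[0,\infty)$ such that $\phi(0)=0$ and $\phi(t)-t$ is non-decreasing, where $\phi(\infty):=\infty$.
\end{theorem}

In particular, the conjecture of \cite{GNS} and uniqueness fail for every $d\ge2$, already for a ball with constant data (see Section \ref{se:example}). Our last result shows that \eqref{eq:peri} does not extend to all minimal solutions in any dimension $d\ge3$, and that $\bar w$ is needed in \eqref{eq:energy}.

\begin{theorem}\label{thm:holes}
Let $d\ge3$ and $u(s-,\cdot)\equiv-1$, assume \eqref{R}, and let $w$ be a smooth front satisfying \eqref{eq:smooth}. For every measurable $E\subset\Omega$, the function equal to $\infty$ on $E$ and to $w$ elsewhere is a minimal solution.
\end{theorem}

\begin{remark}
Two mechanisms are behind these results. For $d\ge2$, a front can store its kinetic energy in fine wrinkles, and so slow down without any loss. For $d\ge3$, it can also send energy through a tree of thin tubes with negligible surface area, and start a new front on the boundary of a region that never freezes. Thus, for $d\ge2$, Definition \ref{def:min} needs a further selection rule before it can determine a physical jump.
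\end{remark}

\begin{remark}
We do not prove existence for $d\ge3$ under \eqref{H} alone. The compactness argument of \cite{GNS} cannot give it: by Theorem \ref{thm:holes}, the functions $w^{\QQ,L}\wedge T$ of admissible equilibria with inflow close to $\pi$ are in general not precompact in $L^1_{\mathrm{loc}}$.
\end{remark}

The wrinkles are produced by convex integration. We use laminates as in \cite{MS}, subsolutions in the spirit of \cite{DS}, and a small-amplitude iteration modeled on \cite{Nash}. The closest applications of this method concern other non-monotone fluxes: see \cite{Zhang}, \cite{KY} for the Perona--Malik equation and \cite{LY} for stationary equations in divergence form. The tree is a thickening of the dyadic tree of branched transport (see \cite{BCM}). For fractal freezing and waiting times in the Stefan problem without surface tension, see \cite{CKM}.

\medskip

Section \ref{se:relax} defines subsolutions and turns them into equilibria. Section \ref{se:min} contains the proofs of Theorems \ref{thm:exist}, \ref{thm:energy} and \ref{thm:smooth}, and Section \ref{se:holes} that of Theorem \ref{thm:holes}. Section \ref{se:example} applies the results to a growing ball.

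\section{Relaxation of the cascade equation}\label{se:relax}

We assume \eqref{R} in this section, so that $\partial_*\Gamma=\partial\Gamma$.

\subsection{Subsolutions}

Vector fields are extended by zero, and divergences are taken in the sense of distributions on $\RR^d$. Let $\sigma\in L^1$ have compact support, and let $\dv\sigma$ be a finite measure. By mollification, Lipschitz test functions $\phi$ are allowed, and $\dv(\phi\sigma)=\phi\dv\sigma+\sigma\cdot\nabla\phi$. For a bi-Lipschitz map $\Psi$ with Jacobian $J_\Psi:=|\det D\Psi|$, put $\Psi_\#\sigma:=(D\Psi\,\sigma/J_\Psi)\circ\Psi^{-1}$. A change of variables gives
\begin{equation}\label{eq:push}
\dv\Psi_\#\sigma=\Psi_\#(\dv\sigma),\qquad\Psi_\#\sigma\cdot\nabla(v\circ\Psi^{-1})=\frac{\sigma\cdot\nabla v}{J_\Psi}\circ\Psi^{-1},
\end{equation}
where $\Psi_\#$ acts on measures as the usual push-forward. We call $(v\circ\Psi^{-1},\Psi_\#\sigma)$ the \textit{image} of $(v,\sigma)$ under $\Psi$.

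\begin{definition}\label{def:sub}
A triplet $(W,v,\sigma)$ is a \textit{subsolution} with inflow $\mu$ and loss $\be$ if:
\begin{enumerate}
\item[(S1)] $W\subset\Omega$ is non-empty, bounded and open, with $|\partial W|=0$. The function $v:\RR^d\to[0,\infty)$ is bounded and Lipschitz, $\{v=0\}=\Gamma$, and $\sigma\in L^1(\RR^d;\RR^d)$. Both $\nabla v$ and $\sigma$ vanish a.e.\ off $W$.
\item[(S2)] $\dv\sigma=\mu-f\bone_W\,\dd x-\be$, where $\mu,\be$ are finite non-negative measures and $\mu$ is carried by $\partial\Gamma$.
\item[(S3)] On $W$, the fields $\nabla v$ and $\sigma$ are continuous, $\sigma\cdot\nabla v$ is bounded, and $\sigma\cdot\nabla v>\gamma|\nabla v|+1$.
\end{enumerate}
Its arrival time function $w^{W,v}$ equals $v$ on $\Gamma\cup\overline W$ and $\infty$ elsewhere.
\end{definition}

Note that (S3) does not restrict the component of $\sigma$ tangent to the level sets of $v$. The goal of this section is the following proposition.

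\begin{proposition}[From subsolution to equilibrium]\label{prop:main}
For every subsolution and every $\eps>0$, there is an equilibrium with the same inflow and the same loss, such that $w^{W,v}\le w^{\QQ,L}\le w^{W,v}+\eps$.
\end{proposition}

\begin{corollary}\label{cor:crit}
Let $(W^n,v^n,\sigma^n)$ be subsolutions with $\mu^n\ge(1+\eps_n)\pi$ for some $\eps_n>0$, and with $\mu^n(\RR^d)\to\Pi$. Suppose that, for every $T>0$, we have $\be^n(\{v^n\le T\})\to0$ and $w^{W^n,v^n}\wedge T\to w\wedge T$ in $L^1_{\mathrm{loc}}$. Then $w$ is a minimal solution.
\end{corollary}
\begin{proof}
The equilibria given by Proposition \ref{prop:main} with $\eps=1/n$ satisfy Definition \ref{def:min}(i). They satisfy (ii) because $\hat{\mathbf E}^n\ge0$ and $\mathbf E^n_T\le\be^n(\{v^n\le T\})\to0$.
\end{proof}

\subsection{PDE formulation}

Here we perturb a subsolution until $\sigma=F(\nabla v)$. A \textit{state} is a pair $Z=(p,q)\in\RR^d\times\RR^d$, thought of as a value of $(\nabla v,\sigma)$. For $p\ne0$, we write $\hat p:=p/|p|$ and decompose the residual as
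\[
R(Z):=q-F(p)=\delta(Z)\,\hat p+q^\perp,\qquad q^\perp\cdot p=0,\qquad\delta(Z)=\frac{q\cdot p-1}{|p|}-\gamma.
\]
The inequality in (S3) defines the open set of states $\cU:=\{p\ne0,\ \delta>0\}$.

An \textit{elementary splitting} is a convex combination $Z=\lambda_+Z_++\lambda_-Z_-$ with $\lambda_\pm>0$ and
\[
(p_+-p_-)\cdot(q_+-q_-)=0.
\]
We say that $Z$ \textit{splits} into states $Z_i$ with weights $\lambda_i$ if these arise from $Z$ by finitely many successive elementary splittings. The next lemma is the standard lamination construction.

\begin{lemma}\label{le:lam}
Let $Z$ split into $Z_i$ with weights $\lambda_i$, let $B$ be bounded and open, and let $\eps>0$. There are a Lipschitz $\psi:\RR^d\to[0,\eps]$ and a bounded divergence-free field $\zeta$, both zero off $B$, and disjoint open sets $B_i\subset B$ with $|B_i|=\lambda_i|B|$, such that on $B_i$ the pair $(\psi,\zeta)$ is smooth and $|Z+(\nabla\psi,\zeta)-Z_i|<\eps$.
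\end{lemma}
\begin{proof}
By induction, it suffices to treat an elementary splitting. Choose a unit vector $\xi\perp q_+-q_-$ with $p_+-p_-=a\xi$, $a\ge0$, and an antisymmetric matrix $A$ with $A\xi=q_+-q_-$. Let
\[
\chi(x):=\big(1+\min\{\lambda_-\,\xi\cdot x,\,-\lambda_+\,\xi\cdot x\}-\eps'\,|x-(\xi\cdot x)\xi|\big)^+.
\]
The set $\{\chi>0\}$ is a double cone. Its halves $\{\xi\cdot x<0\}$ and $\{\xi\cdot x>0\}$ have volume fractions $\lambda_+$ and $\lambda_-$. On these halves, off the axis, $\chi$ is smooth and $Z+(a\nabla\chi,A\nabla\chi)=Z_\pm+O(\eps')$. The field $A\nabla\chi$ is divergence-free. By Vitali's theorem, almost all of $B$ is filled by disjoint small homothetic copies of the cone. Let $\bar\chi$ be the sum of the corresponding functions $r\chi((\cdot-x_0)/r)$, and take $\psi:=a\bar\chi$, $\zeta:=A\nabla\bar\chi$.
\end{proof}

Near the graph of $F$, the residual can be reduced by splittings of small amplitude. Set
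\[
\alpha:=\sqrt{1+\gamma|p|},\qquad b_1:=\frac\gamma{|p|^2},\qquad b_2:=\frac{2\alpha(\gamma|p|+2)}{|p|^3},\qquad\cC:=\Big\{Z\in\cU:\ |q^\perp|<\frac{b_2}{2b_1}\,\delta(Z)\Big\}.
\]

\begin{lemma}\label{le:micro}
For each integer $j\ge2$ there are $C_j,\delta_j>0$ such that every $Z\in\cC$ with $\frac1{2j}\le|p|\le2j$ and $\delta(Z)<\delta_j$ splits into states $Z_i\in\cC$ with $\delta(Z_i)<\frac34\delta(Z)$ and $|Z_i-Z|<C_j\,\delta(Z)^{1/2}$.
\end{lemma}
\begin{proof}
The matrix $DF(p)$ has eigenvalue $-|p|^{-2}$ along $p$ and $\alpha^2|p|^{-2}$ on $p^\perp$. For a unit vector $m\perp p$ and $\xi:=\alpha\hat p+m$, this and one more differentiation give
\[
\xi\cdot DF(p)\xi=0,\qquad D^2F(p)[\xi,\xi]=b_1\hat p-b_2m.
\]
Hence $Z$ splits into $Z\pm a(\xi,DF(p)\xi)$. By Taylor's formula, both new states have residual
\[
R(Z)-\tfrac{a^2}2\,(b_1\hat p-b_2m)+O(a^3),
\]
with a constant depending only on $j,\gamma,d$. Write $\delta=\delta(Z)$ and choose $m$ with $q^\perp=|q^\perp|m$. Since $Z\in\cC$, there are $a_1,a_2>0$ with $a_1^2+a_2^2=\delta/b_1$ and $a_2^2-a_1^2=2|q^\perp|/b_2$. Split $Z$ using $(a_1,m)$. Then split each resulting state using $(a_2,m')$, where $m'=-m+O(a_1)$ is a unit vector orthogonal to its new $p$. The four final states satisfy
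\[
Z_i=Z+O(\delta^{1/2}),\qquad R(Z_i)=\tfrac\delta2\,\hat p+O(\delta^{3/2})=\tfrac\delta2\,\hat p_i+O(\delta^{3/2}).
\]
This proves the claim for small $\delta$.
\end{proof}

We decrease $\delta_j$ so that
\begin{equation}\label{eq:sum}
C_j\,\delta_j^{1/2}\sum_{k\ge0}(3/4)^{k/2}<\frac1{2j},
\end{equation}
and define the open sets $\cB_j:=\{Z\in\cC:\frac1j<|p|<j,\ \delta(Z)<\delta_j\}$ and $\cB:=\bigcup_j\cB_j$. A state $(p,F(p)+\delta\hat p)$ lies in $\cB$ for all small $\delta>0$, locally uniformly in $p\neq0$.

\begin{lemma}\label{le:macro}
Every $Z=(p,q)\in\cU$ splits into states $Z_i\in\cB$ such that $\gamma|p_i|<q\cdot p$ and $\sum_i\lambda_i|q_i-q|<2|q|$.
\end{lemma}
\begin{proof}
Take a unit vector $\xi\perp q$. The function
\[
t\mapsto\delta(p+t\xi,q)=\frac{q\cdot p-1}{|p+t\xi|}-\gamma
\]
is positive on a bounded open interval containing $0$ and vanishes at its ends. Split $Z$ into two states $(p+t_\pm\xi,q)$ with $t_\pm$ in this interval and close to its ends. This preserves $q$ and $q\cdot p$, so we may assume from now on that $(p,q-q^\perp)\in\cB$. If $q^\perp=0$, we are done.

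Otherwise, let $m_0:=q^\perp/|q^\perp|$. For small $\eps>0$, choose $k\in(\gamma+\frac1\eps,\gamma+\frac1\eps+1)$ so that $Z_-:=(\eps m,km)\in\cB$ for all unit vectors $m$. Take $m=m_0\cos t+\hat p\sin t$ and consider
\[
(q-km)\cdot(p-\eps m)=q\cdot p+k\eps-k|p|\sin t-\eps\,q\cdot m.
\]
For small $\eps$, this is positive at $t=0$ and negative at $t=\sqrt\eps$. Fix a zero in between. Then $Z$ splits into $Z_-$ and $Z_+:=Z+\eps|q^\perp|(Z-Z_-)$. As $\eps\downarrow0$, we have $p_-\to0$ and $Z_+\to(p,q-q^\perp)$. Thus, for small $\eps$, both states lie in $\cB$ and satisfy $\gamma|p_\pm|<q\cdot p$. Finally, since $|q^\perp|<|q|$,
\[
\lambda_-|q_--q|=\lambda_+|q_+-q|<|q|.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:exact}
Given a subsolution and $\eps>0$, there are $\tilde v,\tilde\sigma$ that satisfy \textup{(S1)} and \textup{(S2)} with the same $W,\mu,\be$, such that $v\le\tilde v\le v+\eps$ and $\tilde\sigma=F(\nabla\tilde v)$ a.e.\ on $W$. Moreover, there is a bounded upper semicontinuous $L$ with $L>0$ on $\overline W$, $L=-1/\gamma$ off $\overline W$, and $L^+=|\nabla\tilde v|$ a.e.
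\end{lemma}
\begin{proof}
We use Lemma \ref{le:lam} in the following way. Suppose that $Z(\cdot)=(\nabla v,\sigma)$ is continuous on an open set, and that each $Z(x)$ comes with a splitting and a tolerance $\eps(x)>0$. Cover almost all of the set by disjoint balls $B(x,r)$ inside it on which $|Z(\cdot)-Z(x)|<\eps(x)$. On each ball, add to $(v,\sigma)$ the pair $(\psi,\zeta)$ of Lemma \ref{le:lam}. The divergence is unchanged, and $v$ increases by as little as we like. On an open subset of full measure, the new state is continuous and within $2\eps(x)$ of the split states. So, with small enough tolerances, the strict inequalities in Lemmas \ref{le:micro} and \ref{le:macro} carry over.

First, we apply this procedure with Lemma \ref{le:macro}. We obtain $Z_1=(\nabla v_1,\sigma_1)$, continuous on an open set $W_1\subset W$ of full measure, with
\[
\gamma|\nabla v_1|\le\sup_W\sigma\cdot\nabla v,\qquad\|\sigma_1-\sigma\|_{L^1}\le3\|\sigma\|_{L^1}.
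\]
These bounds justify the summation over the countably many balls. The set $W_1$ is a disjoint union of open \textit{cells}, on each of which $Z_1$ takes values in a single $\cB_j$.

Next, we apply the procedure repeatedly with Lemma \ref{le:micro}. We obtain decreasing open sets $W_k$ of full measure in $W$, and states $Z_k=(\nabla v_k,\sigma_k)\in\cC$ continuous on $W_k$. On a cell with index $j$,
\[
\delta(Z_k)<(3/4)^{k-1}\delta_j,\qquad|Z_{k+1}-Z_k|<C_j\,\delta_j^{1/2}(3/4)^{(k-1)/2}.
\]
By \eqref{eq:sum}, $|Z_k-Z_1|<\frac1{2j}$. Hence $\frac1{2j}\le|\nabla v_k|\le2j$ on the cell, and the iteration can continue. We arrange that $0\le v_k-v_{k-1}\le2^{-k}\eps$, with $v_0:=v$.

On $W_\infty:=\bigcap_kW_k$, the $Z_k$ converge uniformly in each cell, and $R(Z_k)\to0$. Since $|Z_k-Z_1|\le1$ a.e., the $v_k$ converge to a Lipschitz function $\tilde v$, and the $\sigma_k$ converge in $L^1$ to a field $\tilde\sigma$. This pair has the required properties.

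The function $\ell:=\lim_k|\nabla v_k|$ is bounded, positive and continuous on $W_\infty$, which is dense in $\overline W$. For $x\in\overline W$, define
\[
L(x):=\inf_{r>0}\ \sup_{W_\infty\cap B(x,r)}\ell\ +\ \sum_{k\ge1}2^{-k}\,\bone_{\overline W\setminus W_k}(x).
\]
Both terms are upper semicontinuous. We have $L=\ell$ on $W_\infty$, and the second term is positive on the null set $\overline W\setminus W_\infty$. It remains to set $L:=-1/\gamma$ off $\overline W$.
\end{proof}

\subsection{Equilibrium formulation}

We use Smirnov's decomposition \cite[Theorem C]{Smi}, in the form of \cite[Proposition 1.3]{San}. Let $\sigma\in L^1$ and let $\nu_0,\nu_1$ be finite non-negative measures, all compactly supported, with $\dv\sigma=\nu_0-\nu_1$. Then there is a finite measure $\PP$ on Lipschitz curves $\omega:[0,1]\to\RR^d$, under which $\omega_0$ and $\omega_1$ have distributions $\nu_0$ and $\nu_1$, such that
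\begin{equation}\label{eq:smirnov}
\|\sigma-\sigma_\PP\|+\|i_\PP\|=\|\sigma\|,\qquad\sigma_\PP:=\iint_0^1\dot\omega_t\,\delta_{\omega_t}\,\dd t\,\dd\PP,\quad i_\PP:=\iint_0^1|\dot\omega_t|\,\delta_{\omega_t}\,\dd t\,\dd\PP.
\end{equation}
Here $\|\cdot\|$ is the total variation norm.

\begin{proof}[Proof of Proposition \ref{prop:main}]
We write $v,\sigma,L$ for the output of Lemma \ref{le:exact}.

\medskip\noindent{\bf Step 1.} In this step, we decompose $\sigma$ into optimal curves. For a standard mollifier $\varphi_r$, we have $|\nabla(v*\varphi_r)|\le L^+*\varphi_r$. By upper semicontinuity, $\limsup_{r\downarrow0}L^+*\varphi_r\le L^+$ everywhere. Hence every Lipschitz curve satisfies
\begin{equation}\label{eq:upper}
|v(\omega_1)-v(\omega_0)|\le\int_0^1L^+(\omega_t)\,|\dot\omega_t|\,\dd t.
\end{equation}
Take $\PP$ for $\nu_0:=\mu+f^-\bone_W\,\dd x$ and $\nu_1:=\be+f^+\bone_W\,\dd x$. Since $|\sigma_\PP|\le i_\PP$, \eqref{eq:smirnov} forces $\sigma_\PP=\lambda\sigma$ and $i_\PP=\lambda|\sigma|$ for a function $0\le\lambda\le1$. The field $(1-\lambda)\sigma$ is divergence-free, so $\int(1-\lambda)\,\sigma\cdot\nabla v\,\dd x=0$. As $\sigma\cdot\nabla v>0$ a.e.\ on $W$, we get $i_\PP=|\sigma|\,\dd x$. Therefore,
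\[
\int\big(v(\omega_1)-v(\omega_0)\big)\,\dd\PP=\int\sigma\cdot\nabla v\,\dd x=\int L^+|\sigma|\,\dd x=\iint_0^1L^+(\omega_t)\,|\dot\omega_t|\,\dd t\,\dd\PP.
\]
By \eqref{eq:upper}, the increment of $v$ along every subarc of $\PP$-a.e.\ curve equals the integral of $L^+$ over that subarc. Almost every curve has all its length in $W$, where $L>0$. Thus $v$ is strictly increasing in arc length, and the curve can meet $\Gamma$ only at its starting point.

\medskip\noindent{\bf Step 2.} In this step, we connect almost every point of $W$ to $\Gamma$. Let $b:=1+\sup_W|f|$. Then
\[
\dv(e^{-bv}\sigma)=\mu-\nu_*,\qquad\nu_*:=e^{-bv}\big(\be+(f+b\,\sigma\cdot\nabla v)\bone_W\,\dd x\big)\ge e^{-bv}\bone_W\,\dd x.
\]
The argument of Step 1 applies to $e^{-bv}\sigma$ and the pair $(\mu,\nu_*)$. We disintegrate the resulting measure with respect to the end point. For a.e.\ $x\in W$, this gives a probability law $\PP_x$ on curves from $\partial\Gamma$ to $x$ with the properties found in Step 1.

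\medskip\noindent{\bf Step 3.} Let $\kappa:=\nu_0(\RR^d)$. Draw a curve from $\PP/\kappa$, run it backwards at unit speed, and let $\beta$ be its length. If the point $x$ so reached lies in $W$, continue backwards along a curve drawn from $\PP_x$. This is possible because $\nu_0$ is absolutely continuous on $W$. We obtain a path $y\in\mathcal Y$, and we let $\QQ$ be the law of $(y,\beta)$.

By construction, $\int_r^\theta L^+(y_z)\,\dd z=v(y_r)$ for $r\le\theta$. By \eqref{eq:upper}, no path from $y_0$ costs less than $v(y_0)$, which proves Definition \ref{def:equi}(a). Next, $\beta=\theta$ exactly when the original curve starts on $\partial\Gamma$. So (b) holds and the inflow is $\mu$. The occupation measure of $y$ up to time $\beta$ is $\kappa^{-1}|\sigma|\,\dd x$. This gives (c), since $L^+|\sigma|=1+\gamma L$ and $L^-|\sigma|=0$ a.e.\ in $\RR^d$.

Similarly, $\kappa\overline\QQ_t=|\sigma|\bone_{\{v<t\}}\,\dd x$, and its support is the closure of $W\cap\{v<t\}$. Thus $w^{\QQ,L}$ equals $v$ on $\Gamma\cup\overline W$ and $\infty$ elsewhere. Finally, $\kappa\QQ(y_0\in\cdot)=\nu_1$, $\kappa\QQ(y_\beta\in\cdot)=\nu_0$, and $\{\theta=0\}=\{y_0\in\Gamma\}$. By (S2), $\be$ is carried by $\Gamma\cup\overline W$. Hence the loss \eqref{eq:loss} equals $\be$.
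\end{proof}

\section{Minimal solutions to the cascade equation}\label{se:min}

\subsection{Existence of a minimal solution}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We build subsolutions that take a long time to cross a thin layer.

\medskip\noindent{\bf Step 1.} We first foliate a collar of $\partial\Gamma$. Patching the vertical directions of finitely many Lipschitz charts gives a smooth vector field along which the signed distance to $\partial\Gamma$ has derivative at least $c>0$, a.e.\ near $\partial\Gamma$. The same holds, with $c/2$, for a fine mollification of the signed distance. Its zero set $M$ is therefore a smooth compact hypersurface transversal to the field. The flow of the field gives smooth coordinates $X(m,z)$, $m\in M$, near $\partial\Gamma$, in which $\Gamma=\{z\le\varphi(m)\}$ with $\varphi$ Lipschitz. We write $\dd m$ for the area measure of $M$.

For large $k$, choose smooth, uniformly Lipschitz functions $\varphi_k$ such that $|\varphi_k-\varphi-2^{-k}|\le2^{-k-3}$ and $\nabla\varphi_k\to\nabla\varphi$ a.e. On the slab $S_k:=\{\varphi_{k+1}<z<\varphi_k\}$, let $\psi$ increase linearly in $z$ from $2^{-k-1}$ to $2^{-k}$. Then $|\nabla\psi|$ is bounded above and away from zero, uniformly in $k$. The level sets of $\psi$ are graphs of convex combinations of $\varphi_k$ and $\varphi_{k+1}$.

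Let $j(m,z)\,\dd m$ be the area element of the level set through $(m,z)$, and $j_0\,\dd m$ that of $\partial\Gamma$. The function $j$ is bounded, and it is uniformly continuous on each slab. Also, $j(m,z)\to j_0(m)$ as $z\downarrow\varphi(m)$, for a.e.\ $m$. We write $\pi=\varpi\,\dd m$, so that $\varpi\ge\gamma j_0$.

\medskip\noindent{\bf Step 2.} Fix $\eps>0$, a continuous $g$ on $M$ with $\|g-\varpi\|_{L^1}<\eps$, and a bound $C_1$ for $J_X|f\circ X|$ on the collar. For large $N$, let $W:=\bigcup_{k\ge N}S_k$. On $S_k$, define
\[
j_k(m):=\sup\{j(m,z):(m,z)\in S_N\cup\dots\cup S_k\},\qquad\varrho:=\max\{g,\gamma j_k\}+\eps+C_1(\varphi_N-z).
\]
The function $\varrho$ is bounded and continuous on $W$. It satisfies $\partial_z\varrho\le-C_1$ in the sense of distributions on $\{\varphi<z<\varphi_N\}$, because $j_k$ increases with $k$. Let $\varrho_0$ be its limit as $z\downarrow\varphi$, and set
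\[
\sigma:=X_\#(\varrho\,\bone_W\,\partial_z),\qquad\mu:=\max\{\varrho_0,(1+\eps)\varpi\}\,\dd m\ \text{ on }\partial\Gamma.
\]
Then $\be:=\mu-f\bone_W\,\dd x-\dv\sigma$ is a non-negative measure.

Let $v:=b\psi$ on $\overline W$, $v:=0$ on $\Gamma$, and $v:=b2^{-N}$ elsewhere. The component of $\sigma$ normal to the level sets of $v$ is $\varrho/j\ge\gamma+\eps/\sup j$. So we can take $b$ so large that (S3) holds and $b2^{-N}>1/\eps$.

As $N\to\infty$, we have $|W|\to0$ and, by dominated convergence, $\varrho_0\to\max\{g,\gamma j_0\}+\eps$ in $L^1$. Thus, for large $N$,
\[
|W|\le\eps,\qquad\mu(\RR^d)\le\Pi+C\eps,\qquad\be(\RR^d)=\mu(\RR^d)-\int_Wf\,\dd x\le\Pi+C\eps,
\]
with $C$ independent of $\eps$. The top surface $\{z=\varphi_N\}$, where $v>1/\eps$, has $\be$-mass at least $\int g\,\dd m\ge\Pi-\eps$. Hence $\be(\{v\le1/\eps\})\le(C+1)\eps$. We let $\eps\downarrow0$ and apply Corollary \ref{cor:crit}.
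\end{proof}

\subsection{Energy and perimeter of minimal aggregates}

In this subsection, we assume only \eqref{H}. Consider an equilibrium, let $v:=w^L$, and let $S$ be the support of the occupation measure of $y$ up to time $\beta$. We use the following facts, proved for all $d$ in \cite[Lemmas 3.1 and 3.6]{GNS}:
\begin{itemize}
\item $v$ is locally Lipschitz and $|\nabla v|=L^+$ a.e.; moreover, $L>0$ on $S$ and $L=-1/\gamma$ a.e.\ off $S$;
\item $\QQ$-a.s., $v(y_r)=\int_r^\theta L^+(y_z)\,\dd z$ for all $r\le\theta$;
\item Definition \ref{def:equi}(c) holds for all Borel $\phi\ge0$;
\item $w^{\QQ,L}$ equals $v$ on $\Gamma\cup S$ and $\infty$ elsewhere.
\end{itemize}
The idea of testing (c) with a function of $v$ is taken from \cite[Subsection 3.2]{GNS}.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Consider an admissible equilibrium and $0\le h\in C_c([0,\infty))$, with $h(\infty):=0$. Taking $\phi=h(v)$ in (c) gives
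\[
\int_Sh(v)\,\dd x+\gamma\int_{\RR^d}h(v)|\nabla v|\,\dd x=\kappa\,\EE^\QQ\int_{v(y_\beta)}^{v(y_0)}h(t)\,\dd t=\int_0^\infty h(t)\,\nu(\{v\le t\})\,\dd t,
\]
where $\nu:=\kappa\QQ(y_\beta\in\cdot)-\kappa\QQ(y_0\in\cdot)$. Almost surely on $\{\beta>0\}$, both $y_0$ and $y_\beta$ lie in the closed set $S$, so $\nu$ vanishes off $S$. Also, $\nu(\overline\Gamma)\le\mu(\RR^d)$, and $\nu\le-f\,\dd x$ on $S\cap\Omega$ by admissibility. With $H(t):=\int_0^th$, we conclude that
\begin{equation}\label{eq:tested}
\int_\Omega h(w^{\QQ,L})\,\dd x+\gamma\int_{\RR^d}|\nabla H(v)|\,\dd x+\int_\Omega f\,\big(H(\infty)-H(w^{\QQ,L})\big)\,\dd x\le\mu(\RR^d)\,H(\infty).
\end{equation}

Now take the equilibria of Definition \ref{def:min}. By \eqref{eq:tested} and \eqref{H}, the functions $w^{L^n}\wedge T$ have uniformly bounded total variation for each $T$. Along a subsequence, $w^{L^n}\to\bar w$ and $w^{\QQ^n,L^n}\to w$ a.e., with values in $[0,\infty]$. Since $w^{\QQ^n,L^n}=w^{L^n}$ wherever the former is finite, $\bar w=w$ a.e.\ on $\{w<\infty\}$.

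We pass to the limit in \eqref{eq:tested}. For the first and third terms we use Fatou's lemma, and for the second the lower semicontinuity of the total variation and the coarea formula. This yields
\[
\int_\Omega h(w)\,\dd x+\int_0^\infty h(t)\Big(\gamma P(\{\bar w\le t\})+\int_{\Omega\cap\{w\le t\}}f\,\dd x\Big)\dd t\le\Pi\int_0^\infty h(t)\,\dd t.
\]
As $h$ is arbitrary, the Lipschitz property and \eqref{eq:energy} follow.

Suppose that $w$ does not jump to infinity, and let $G$ be the interior of $\{w<\infty\}$. Then
\[
P(\{w\le t\})=P(\{w\le t\};G)=P(\{\bar w\le t\};G)\le P(\{\bar w\le t\}).
\]
So \eqref{eq:energy} holds with $w$ in place of $\bar w$. To get \eqref{eq:peri}, drop the derivative and let $t\to\infty$, using lower semicontinuity and Fatou's lemma again.
\end{proof}

\subsection{Smooth minimal solutions}\label{subse:smooth}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
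Suppose that the smooth front $w$ is minimal. For $0<t<\tau$, the derivative in \eqref{eq:energy} equals $\int_{\{w=t\}}|\nabla w|^{-1}\,\dd\cH^{d-1}$. Since $\bar w=w$ a.e.\ on the open set $\{0<w<\tau\}$, we have $P(\{\bar w\le t\})\ge\cH^{d-1}(\{w=t\})$. Hence \eqref{eq:smooth} holds for a.e.\ $t$, and for all $t$ by continuity.

\smallskip

Conversely, assume \eqref{eq:smooth} and let $\phi$ be as in the statement, the identity being allowed. Fix $0<\tau_n<\tau$ with $\tau_n\uparrow\tau$, and write $\dd m$ for the area measure of $\partial\Gamma$. For each $n$, choose a continuous $g>\gamma$ on $\partial\Gamma$ with $\int g\,\dd m>\Pi$ and $\|g-\gamma-V_0\|_{L^1}<1/n$. Then choose smooth functions $\phi_n$ on $[0,\tau_n]$ such that
\[
\phi_n(0)=0,\qquad\phi_n'\ge1,\qquad\phi_n(\tau_n)\ge n,\qquad\phi_n\to\phi\ \text{ a.e.}
\]
Let $W:=\{0<w<\tau_n\}$ and $v:=\phi_n(w\wedge\tau_n)$. Let $j(m,t)\,\dd m$ be the area element of $X(\partial\Gamma,t)$, and put $a:=(\gamma+1/|\nabla v|)\,j$. We may take $\phi_n'(0)$ so large that $a(\cdot,0)<g$.

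Let $\sigma_f$ be the gradient of the Newtonian potential with $\dv\sigma_f=-f\bone_W$. It is continuous, since $f\bone_W$ is bounded. If $\varrho_f(m,t)\,\dd m$ denotes its flux through $X(\partial\Gamma,t)$, then
\[
\int\varrho_f(\cdot,t)\,\dd m=\int\varrho_f(\cdot,0)\,\dd m-\int_{\{0<w<t\}}f\,\dd x.
\]
On $\partial\Gamma\times[0,\tau_n]$, define
\[
\varrho_*:=a-\varrho_f+b(t)\big(g-a(\cdot,0)\big),\qquad b(t):=\frac{\int(g-a(\cdot,t))\,\dd m-\int_{\{0<w<t\}}f\,\dd x}{\int(g-a(\cdot,0))\,\dd m}.
\]
By \eqref{eq:smooth} and $\phi_n'\ge1$, we have $b>0$, and clearly $b(0)=1$. Thus $\varrho_*$ is continuous, $\varrho_*+\varrho_f>a$, and $\varrho_*+\varrho_f=g$ at $t=0$. Moreover, $\int\varrho_*(\cdot,t)\,\dd m$ does not depend on $t$.

Choose a smooth $\varrho$ with the same constant integral, such that $\varrho+\varrho_f>a$ and $|\varrho-\varrho_*|<1/n$. Since $\partial\Gamma$ is connected, the equation $\Delta_{\partial\Gamma}\chi=-\partial_t\varrho$ has a solution that is smooth in $(m,t)$. The field $(\nabla_{\partial\Gamma}\chi,\varrho)$ is then divergence-free in $\partial\Gamma\times(0,\tau_n)$. Set
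\[
\sigma:=\bone_W\big(\sigma_f+X_\#(\nabla_{\partial\Gamma}\chi,\varrho)\big),\qquad\mu:=\max\big\{(\varrho+\varrho_f)(\cdot,0),\,(1+\tfrac1n)(\gamma+V_0)\big\}\,\dd m.
\]
The inequality $\varrho+\varrho_f>a$ is the one required in (S3), so $(W,v,\sigma)$ is a subsolution with inflow $\mu$. Its loss has mass $O(1/n)$ on $\partial\Gamma$, and the remainder lies on $\{w=\tau_n\}$, where $v\ge n$. Finally, $\mu(\RR^d)\to\Pi$ and $w^{W,v}\to\phi\circ w$ a.e. Corollary \ref{cor:crit} completes the proof.
\end{proof}

\section{Minimal aggregates in dimension three and higher}\label{se:holes}

In this section, $d\ge3$ and $x=(x',z)\in\RR^{d-1}\times\RR$. We write $e_d$ for the vertical unit vector and $\cH_a$ for the restriction of $\cH^{d-1}$ to $[-2,2]^{d-1}\times\{a\}$. \textit{Piecewise continuous} means continuous off a closed null set.

\subsection{A tree of thin tubes}

Let $I:=[-1,1]^{d-1}$. The next lemma delivers a unit flux density to the whole top face of a box, through a set of small volume and with a small loss. The constants $c,C>0$ depend only on $d$.

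\begin{lemma}\label{le:tree}
Let $A\ge1$. For all small $\eta>0$, there are a Lipschitz function $h$ on $I\times[-1,1]$ and a field $\sigma_\cT\in L^1$, vanishing off $\cT:=\{h>0\}$, with the following properties:
\begin{enumerate}[(1)]
\item $h\le4\eta$, and $h\le0$ on the top and lateral faces. Also, $|\cT|\le C\eta^{d-1}$ and $|\partial\cT|=0$.
\item $\nabla h$ and $\sigma_\cT$ are piecewise continuous. A.e.\ on $\cT$, we have $|\nabla h|\le C$ and $cA\le-\sigma_\cT\cdot\nabla h\le CA$.
\item On $\cT\cap\{z\le0\}$, we have $|x'|<8\eta$, $\partial_zh\le0$ and $\sigma_\cT\cdot e_d\ge0$, and $\sigma_\cT$ is bounded there.
\item $\dv\sigma_\cT\le m_0\cH_{-1}-\bone_I\cH_1$, where $m_0(x')$ is a multiple of the indicator of a ball in $I$ and $0\le\int m_0\,\dd x'-2^{d-1}\le CA\eta^{d-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $I$ into $2^{k(d-1)}$ congruent cubes of generation $k$. For $\xi\in I$, let $\xi_k$ be the center of the cube containing $\xi$. Define the branch $c_\xi(z)$ to be $0$ for $z\le\frac12$, to equal $\xi_k$ at $z=1-2^{-k-1}$, and to be linear in between. The branches are uniformly Lipschitz, and $c_\xi(1)=\xi$. With $s:=1-z$, each branch stays at distance at least $\min\{1,2s\}$ from $\partial I$.

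For $2^{-k-1}<s<2^{-k}$, there are $N=2^{k(d-1)}$ branch positions $c_1(z),\dots,c_N(z)$, each taken by an equal share of the $\xi$. For $s\ge\frac12$, we have $N=1$. In all cases, $N$ is comparable to $s^{1-d}$. Define
\[
r:=\eta s^2,\qquad g:=A\eta^{d-1}s^d,\qquad D(x):=\min_i|x'-c_i(z)|,\qquad h:=\min\{g,\,g+r-D\},
\]
with $D:=0$ on the top face. For small $\eta$ we have $g\le r$, and (1) follows. The set $\cT$ consists of the \textit{core} $\{D\le r\}$, where $h=g$, and the \textit{shell} $\{r<D<r+g\}$.

Let $\omega$ be the volume of the unit ball of $\RR^{d-1}$. With dots denoting $z$-derivatives, put
\[
\sigma_1:=\frac1{N\omega r^{d-1}}\sum_{i=1}^N\bone_{\{|x'-c_i|<r\}}\Big(\dot c_i+\frac{\dot r}r\,(x'-c_i),\,1\Big).
\]
This is the average flux of the curves $z\mapsto(c_\xi(z)+r(z)\zeta,z)$, with $\xi$ uniform in $I$ and $\zeta$ uniform in the unit ball. Hence $\sigma_1\in L^1$ and, with $\varrho:=\sigma_1\cdot e_d$,
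\[
\dv\sigma_1=\varrho\,\cH_{-1}-2^{1-d}\,\bone_I\cH_1.
\]
In generation $k\ge1$, each ball $B(c_i,r)$ lies inside the corresponding cube of generation $k-1$, so at most $2^{d-1}$ balls overlap. Therefore $\varrho$ is comparable to $(\eta s)^{1-d}$ a.e.\ on the core.

The shell is supplied by the horizontal field
\[
\sigma_2:=A\min\big\{D/r,\,(r/D)^{d-2}\big\}\,(\nabla_{x'}D,0)\,\bone_\cT.
\]
Fix $z$. Inside each Voronoi cell of the points $c_i(z)$, the divergence of $\sigma_2$ is $(d-1)A/r$ on the core and $0$ on the shell. On the faces of the cell and on $\{D=r+g\}$, the field points outwards, so these surfaces contribute a non-positive measure. Thus $\dv\sigma_2\le(d-1)Ar^{-1}\bone_{\{D\le r\}}$. The right-hand side has integral at most
\begin{equation}\label{eq:dim}
CA\int_{-1}^1Nr^{d-2}\,\dd z\le CA\,\eta^{d-2}\int_0^2s^{d-3}\,\dd s,
\end{equation}
which is finite because $d\ge3$.

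Finally, let
\[
M(z):=2^{d-1}+C_0A(\eta s)^{d-2},\qquad\sigma_\cT:=M\sigma_1+\sigma_2.
\]
On the core, $\dot M\varrho\le-cC_0A/r$. So (4) holds with $m_0:=(M\varrho)(\cdot,-1)$, once $C_0=C_0(d)$ is large. On the core, $-\sigma_\cT\cdot\nabla h=M\varrho\,dA(\eta s)^{d-1}$, which is comparable to $A$ for small $\eta$. On the shell, it equals $A(r/D)^{d-2}\in[2^{2-d}A,A]$. This proves (2). Property (3) holds because $D=|x'|$ for $z\le0$, and $g,r$ decrease in $z$.
\end{proof}

\subsection{Inserting a hole}

Let $K:=(-2,2)^d$. We now modify the flat pair $(z,e_d)$ in $K$ so that most of $K$ is never visited.

\begin{lemma}\label{le:hole}
For every $\vartheta\in(0,1)$ there is $c_*>0$ with the following property. For every $\eps>0$, there are an open set $G\subset K$ with $|\partial G|=0$ and $|G|\le\vartheta|K|$, a Lipschitz $\hat v:\overline K\to[-2,2]$ with $\hat v=z$ on $\partial K$, and a field $\hat\sigma\in L^1$, such that:
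\begin{enumerate}[(1)]
\item $\nabla\hat v$ and $\hat\sigma$ are continuous on $G$ and vanish a.e.\ off $G$;
\item on $G$, the product $\hat\sigma\cdot\nabla\hat v$ is bounded and at least $c_*|\nabla\hat v|+1$;
\item $\dv(\hat\sigma-e_d\bone_K)\le\eps\bone_G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\rho:=|x'|_\infty$. Let $\Phi=(\Phi_1,\Phi_2)$ be a piecewise affine homeomorphism between polygons in the $(\rho,z)$ half-plane, with $\Phi_1$ comparable to $\rho$. It lifts to the bi-Lipschitz map $\hat\Phi(x):=(\Phi_1x'/\rho,\Phi_2)$, whose Jacobian is $(\Phi_1/\rho)^{d-2}|\det D\Phi|$.

For $a\in(0,\frac14)$, the hole will be the inverted truncated pyramid
\[
H:=\big\{0<z<1,\ \rho<a+(\tfrac12-a)z\big\}.
\]
Its \textit{floor} is $\{z=0,\rho\le a\}$, and its other faces form its \textit{roof}. In Steps 1--3, we build a pair $(v,\sigma)$ on $K$, using Lemma \ref{le:tree} with parameters $A$ and $\eta$ to be fixed in Step 4.

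\medskip\noindent{\bf Step 1.} We start with the part of $\{z>0\}$ outside $H$. Triangulate $[0,2]^2$ by joining $(2,2)$ to $(0,0)$, $(\frac12,0)$ and $(1,0)$. Let $\Phi$ be affine on the four triangles, fix $(0,2)$, $(2,2)$ and $(2,0)$, and map
\[
(0,0)\mapsto(0,1),\qquad(\tfrac12,0)\mapsto(\tfrac12,1),\qquad(1,0)\mapsto(a,0).
\]
The image triangles again form a fan around $(2,2)$, and the four determinants are $\frac12$, $\frac12$, $1+a$ and $2-a$. Moreover, $a\rho\le\Phi_1\le\rho$. Thus $\hat\Phi$ maps the upper half of $\overline K$ onto the closure of $K\cap\{z>0\}\setminus H$. It fixes the top and lateral faces, maps $I\times\{0\}$ onto the roof, and has Jacobian at most $2$.

On this region, let $(v,\sigma)$ be the image of $(z,e_d)$ under $\hat\Phi$. Then $\sigma\cdot\nabla v\ge\frac12$ by \eqref{eq:push}. Also, $|\nabla v|\le C$ uniformly in $a$, since $v$ is the second component of $\Phi^{-1}(\rho,z)$. This piece of $\sigma$ has divergence
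\[
\nu+m_1\bone_{\{\rho>a\}}\cH_0-\cH_2,\qquad\nu:=\hat\Phi_\#(\bone_I\cH_0).
\]
Here $m_1(x')\ge\frac12$ is the bounded continuous density of $\hat\Phi_\#(\bone_{\{\rho>1\}}\cH_0)$ on $\{\rho>a\}$. We set $m_1:=1$ on $\{\rho\le a\}$.

\medskip\noindent{\bf Step 2.} Next, we place the tree inside $H$. Let $\Theta$ be a piecewise affine homeomorphism from $[0,1]^2$ onto the quadrilateral with vertices $(0,0)$, $(a,0)$, $(\frac12,1)$, $(0,1)$. We require that $\Theta(\rho,1)=\Phi(\rho,0)$, and that $\Theta$ is the identity on $\{\rho=0\}$ and near the origin. To construct it, remove the same small corner triangle from both polygons, and extend a piecewise affine boundary map between the remaining convex polygons by coning from interior points.

The lift $\hat\Theta$ maps $I\times[0,1]$ onto $\overline H$. It sends the top face to the roof and the other faces to the floor. On $H$, let $(v,\sigma)$ be the image of $(-h^+,\sigma_\cT)$ under $\hat\Theta$. Then $v=0$ on the roof, in agreement with Step 1. On $\cT_H:=\hat\Theta(\cT\cap\{z>0\})$, we have
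\[
\sigma\cdot\nabla v\ge c_aA,\qquad|\nabla v|\le C_a,
\]
with constants independent of $A$ and $\eta$. On $H\setminus\cT_H$, both $v$ and $\sigma$ vanish.

\medskip\noindent{\bf Step 3.} On $\{-1<z<0\}$, set $v:=\min\{z,-h\}$ in $\cT$ and $v:=z$ elsewhere, and set $\sigma:=m_1e_d+\sigma_\cT$. For small $\eta$, the map $\hat\Theta$ is the identity near $\overline\cT\cap\{z=0\}$. Hence $v$ is continuous across $\{z=0\}$. For the same reason, the two parts of the tree field together form the image of $\sigma_\cT$ under a single bi-Lipschitz map, and so have divergence at most $m_0\cH_{-1}-\nu$. By Lemma \ref{le:tree}(2) and (3), we have $\sigma\cdot\nabla v\ge\frac12$ where $v=z$, and $\sigma\cdot\nabla v\ge cA$ where $v=-h$.

Let $m:=m_0+m_1$, and let $\eps'$ be the mean of $m-1$ over $(-2,2)^{d-1}$. Since $\int m_1\,\dd x'=4^{d-1}-2^{d-1}+(2a)^{d-1}$, we have
\[
0\le\eps'\le C(a^{d-1}+A\eta^{d-2}).
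\]
By Bogovskii's theorem \cite[Theorem III.3.1]{Gal}, a bounded function with mean zero on a cube is the divergence of a field in $W^{1,p}_0$, for any given $p\in(1,\infty)$. We thus find a continuous field $\mathbf b(x')$, zero outside $(-2,2)^{d-1}$, with divergence $1+\eps'-m$ in that cube. On $\{-2<z<-1\}$, set
\[
v:=z,\qquad\sigma:=\big(\mathbf b,\ 1+(z+2)(m-1)\big).
\]
Here $\sigma\cdot\nabla v\ge\frac12$, and this piece has divergence $\cH_{-2}-m\cH_{-1}+\eps'\bone_{K\cap\{z<-1\}}$. Adding all pieces, we obtain
\[
\dv(\sigma-e_d\bone_K)\le\eps'\,\bone_{K\cap\{z<-1\}}.
\]
The function $v$ is Lipschitz and equals $z$ on $\partial K$, and $\sigma\cdot\nabla v$ is bounded. If $cA\ge\frac12$, then a.e.\ on $K\setminus H$ we have $\sigma\cdot\nabla v\ge\frac12$ and $|\nabla v|\le C$, with $C$ depending only on $d$.

\medskip\noindent{\bf Step 4.} Finally, we inflate the hole. The ball $B_0:=B(\frac34e_d,\frac18)$ lies in $H$ for every $a$. Consider a segment from its center to a point of $\partial K$. Let $\Psi$ fix the two end points, move the point on $\partial B_0$ to the fraction $1-\varsigma$ of the segment, and be linear on the two pieces. This defines a bi-Lipschitz, piecewise smooth map of $\overline K$ onto itself with $J_\Psi\le C\varsigma$ off $B_0$. Fix $\varsigma$ so that $J_\Psi\le\vartheta/4$ there.

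Let $(\hat v,\hat\sigma)$ be the image of $(v,\sigma)$ under $\Psi$. Let $G$ be the set $\Psi((K\setminus\overline H)\cup\cT_H)$, less a closed null set containing the discontinuities of $\nabla\hat v$ and $\hat\sigma$. On $\Psi(K\setminus H)$, we have
\[
\hat\sigma\cdot\nabla\hat v\ge2,\qquad|\nabla\hat v|\le C\operatorname{Lip}(\Psi^{-1})=:1/c_*.
\]
So (2) holds there, and $c_*$ depends only on $\vartheta$ and $d$. Given $\eps$, we first choose $a$ small. We then choose $A$ so large that $cA\ge\frac12$ and (2) holds on $\Psi(\cT_H)$. Lastly, we choose $\eta$ small. In this way, $\eps'\le\eps\inf J_\Psi$ and $|\Psi(\cT_H)|\le\vartheta|K|/2$, which gives (3) and $|G|\le\vartheta|K|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holes}}

Lemma \ref{le:hole} can be used only where the normal flux is large compared with $\gamma/c_*$. The next lemma shows that this can be arranged on most of the volume.

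\begin{lemma}\label{le:fast}
Let $\vartheta\in(0,1)$ and $\Sigma>0$. Every $Z\in\cU$ splits into states of $\cU$, among which those with $q_i\cdot p_i>\Sigma|p_i|$ have total weight at least $1-\vartheta$.
\end{lemma}
\begin{proof}
Take a unit vector $m\perp p$ and split $Z$ into $(p,q\pm tm)$, with $t$ large. By symmetry, it suffices to treat $(p,q+tm)$. Let $\lambda:=1-\vartheta$, and choose $k>1$ with $q\cdot p>\gamma|p|+k$. Define
\[
p_1:=\frac{\lambda k}t\,m,\quad p_2:=\frac{p-\lambda p_1}\vartheta,\quad q_2:=\frac{(q+tm)\cdot(p-p_1)}{|p|}\,\hat p,\quad q_1:=\frac{q+tm-\vartheta q_2}\lambda.
\]
Then $(p,q+tm)=\lambda Z_1+\vartheta Z_2$. This is an elementary splitting, because
\[
\lambda\vartheta\,(q_1-q_2)\cdot(p_2-p_1)=(q+tm-q_2)\cdot(p-p_1)=0.
\]
As $t\to\infty$, we have $p_1\to0$, $q_1\cdot p_1\to k>1$, and
\[
\vartheta\,(q_2\cdot p_2-\gamma|p_2|-1)\to q\cdot p-\gamma|p|-\lambda k-\vartheta>0.\qedhere
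\]
\end{proof}

We now prove Theorem \ref{thm:holes}. Let $(W,v,\sigma)$ be the $n$-th subsolution of Subsection \ref{subse:smooth} for $\phi(t)=t$, with inflow $\mu$ and loss $\be$. Since $f=0$, both $v$ and $\sigma$ are smooth in $W$, and $\dv\sigma=0$ there. By Corollary \ref{cor:crit}, it suffices to find a subsolution $(W',v',\sigma')$, with inflow $\mu'\ge\mu$ and loss $\be'\ge\be$, for which
\begin{equation}\label{eq:goal}
|W'\triangle(W\setminus E)|,\qquad\|v'-v\|_\infty,\qquad(\mu'-\mu)(\RR^d)=(\be'-\be)(\RR^d)
\end{equation}
are all at most $1/n$. The last equality is automatic from (S2).

\medskip\noindent{\bf Step 1.} Fix a small $\vartheta>0$, take $c_*$ from Lemma \ref{le:hole}, and let $\Sigma:=2\gamma/c_*$. Choose an open set $E'$ with $E\cap W\subset E'\subset W$ and $|E'\setminus E|<\vartheta$. Apply Lemmas \ref{le:fast} and \ref{le:lam} on finitely many disjoint small balls that fill $E'$ up to volume $\vartheta$, and remove the resulting closed null set from $W$. This changes $v$ by as little as we like, and keeps the inflow and the loss.

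We keep the notation $(W,v,\sigma)$ for the new subsolution, which is still smooth in $W$. There is now an open set $E''\subset E'\cap W$, with $|E'\setminus E''|\le\vartheta(1+|W|)$, on which $\sigma\cdot\nabla v>\Sigma|\nabla v|$.

\medskip\noindent{\bf Step 2.} Let $x_0\in E''$ and $\ell:=|\nabla v(x_0)|$. Near $x_0$, parametrize the level surface of $v$ through $x_0$ so that the flux of $\sigma$ is a constant multiple of $\dd x'$. Then follow the flow of $\ell\sigma/(\sigma\cdot\nabla v)$ for time $z$. Since $\dv\sigma=0$, this gives a smooth chart $\Xi$ with
\[
v\circ\Xi=v(x_0)+\ell z,\qquad\sigma=\Xi_\#(b\,e_d)
\]
for a constant $b>0$. The last component of $\Xi^{-1}$ has a gradient of length one at $x_0$. Multiplying the other components by a small constant changes only $b$. After doing so and shrinking the chart, we may assume that on it $\|D\Xi^{-1}\|\le2$, that $\sigma\cdot\nabla v>\Sigma\ell$, and that $\sup J_\Xi\le2\inf J_\Xi$.

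Fill $E''$, up to volume $\vartheta$, by finitely many disjoint closed boxes, each the image of a small coordinate cube under such a chart. In each cube, replace $(z,e_d)$ by the translated and rescaled copy of the pair $(\hat v,\hat\sigma)$ of Lemma \ref{le:hole}, with a parameter $\eps$ to be chosen. The rescaling is the one that preserves the values of $\nabla\hat v$ and $\hat\sigma$. Call the result $(v',\tilde\sigma)$, and obtain $W'$ from $W$ by replacing each box with the image of $G$.

The function $v'$ is Lipschitz, and on each box it takes values in the range of $v$ on that box. By \eqref{eq:push}, on the image of $G$,
\[
\tilde\sigma\cdot\nabla v'=(\sigma\cdot\nabla v)\,(\hat\sigma\cdot\nabla\hat v)>\Sigma\ell c_*|\nabla\hat v|+1\ge\gamma|\nabla v'|+1.
\]
Here we used $\sigma\cdot\nabla v>\max\{\Sigma\ell,1\}$ and $|\nabla v'|\le2\ell|\nabla\hat v|$. Thus (S1) and (S3) hold. The set $W'$ occupies at most the fraction $2\vartheta$ of each box. So the first two quantities in \eqref{eq:goal} are at most $1/n$ if $\vartheta$ and the boxes are small, whatever the value of $\eps$.

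\medskip\noindent{\bf Step 3.} It remains to restore (S2). By Lemma \ref{le:hole}(3),
\[
\dv\tilde\sigma=\mu-\be-\be_1+\eps_1\bone_{W'}\,\dd x
\]
for a finite measure $\be_1\ge0$, where $\eps_1$ is $\eps$ times a constant determined by the boxes. Let $\chi:=\exp(\eps_1(\sup v-v'))\ge1$ and $\sigma':=\chi\tilde\sigma$. Then (S3) persists, and $\dv\sigma'=\mu'-\be'$ with
\[
\mu':=e^{\eps_1\sup v}\mu,\qquad\be':=\chi\big(\be+\be_1+\eps_1(\tilde\sigma\cdot\nabla v'-1)\bone_{W'}\,\dd x\big)\ge\be.
\]
For small $\eps$, the last quantity in \eqref{eq:goal} is at most $1/n$. \qed

\section{Examples}\label{se:example}

Let $d\ge2$, $\Gamma=\overline B(0,1)$ and $u(s-,\cdot)\equiv-1$, and let $V_0>0$ be constant. Both \eqref{H} and \eqref{R} hold. The classical radial solution, found in \cite[Proposition 5.10]{GNS}, is
\[
w_0(x)=\int_1^{|x|}\frac{r^{d-1}}{\gamma+V_0-\gamma r^{d-1}}\,\dd r,\qquad1\le|x|<R^*:=(1+V_0/\gamma)^{1/(d-1)},
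\]
with $w_0=0$ on $\Gamma$ and $w_0=\infty$ for $|x|\ge R^*$. It is a smooth front with $\tau=\infty$, and it satisfies \eqref{eq:smooth} with equality.

\subsection{Example: Jumps and Non-Uniqueness}

Fix $t_0>0$. By Theorem \ref{thm:smooth}, each of the following functions is a minimal solution.
\begin{enumerate}[(a)]
\item The function equal to $w_0$ on $\{w_0<t_0\}$ and to $\infty$ elsewhere. It jumps to infinity across a sphere that the front reaches with positive speed. This disproves the conjecture in \cite[Remark 1.7]{GNS}.
\item The function $w_0+\bone_{\{w_0>t_0\}}$. It is discontinuous, although it does not jump to infinity.
\item The function $2w_0$. It is continuous, and $\dv F(2\nabla w_0)=\gamma(d-1)/(2|x|)>0$ for $1<|x|<R^*$. So a smooth minimal solution can violate even the relaxed equation $\dv F(\nabla w)\le-f$.
\end{enumerate}

\subsection{Example: Aggregates of Infinite Perimeter}

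Let $d\ge3$. By Theorem \ref{thm:holes}, every measurable set $S$ with $\overline B(0,1)\subset S\subset B(0,R^*)$ is the aggregate $\{w<\infty\}$ of a minimal solution. For instance, take a strictly increasing sequence $(r_k)$ in $(1,R^*)$ and remove from $B(0,R^*)$ the shells $\{r_{2k}<|x|<r_{2k+1}\}$. The left-hand side of \eqref{eq:peri} is then infinite, while its right-hand side equals $\Pi$. For $d=2$ this is excluded by \cite[Theorem 1.6]{GNS}, in agreement with the divergence of the integral in \eqref{eq:dim}.

\end{document}
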